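\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RPP}{\operatorname{RPP}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ee}{\mathbf e}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title[Coxeter lifting by counting signs]{Coxeter lifting for minuscule Cartan squares\\ by counting signs}
\author{Claude}
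\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V^\lambda$ be a minuscule representation of a simply laced simple Lie algebra, with minuscule poset $P$. For each orientation $Q$ of the Dynkin diagram, Rush constructed a basis of $V^{2\lambda}$ on which the Tits representative of the Coxeter element $c_Q$ acts by piecewise-linear Coxeter-motion on $\RPP_2(P)$. This holds up to signs and, after rescaling, up to a single root of unity.

We give a shorter proof of this theorem. The rescaling, originally obtained from a cocycle model of $V^\lambda$, comes here from counting minus signs. Their number is $2|P|/h$ plus a telescoping term, where $h$ is the Coxeter number. The proof also dispenses with reflection functors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\mathfrak g$ be a simply laced complex simple Lie algebra with Coxeter number $h$. Let $V^\lambda$ be a minuscule representation and $P$ its minuscule poset. The set $\RPP_m(P)$ of order-preserving maps $P\to\{0,\ldots,m\}$ has $\dim V^{m\lambda}$ elements, and every Coxeter element $c$ determines a permutation $\gamma_c$ of this set, called \emph{Coxeter-motion}~\cite{Okada}. One would like a basis of $V^{m\lambda}$ on which a representative of $c$ acts as $\gamma_c$, since cyclic sieving in the sense of Reiner, Stanton, and White~\cite{RSW} then follows by taking traces.

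Such bases were found by Rhoades~\cite{Rhoades} for rectangles and the long cycle. For $m=1$, the work of Rush and Shi~\cite{RS} shows that the weight basis will do. Rush~\cite{Rush} recently settled the case $m=2$ for all $P$ and $c$, obtaining a uniform proof at this height of a cyclic sieving conjecture of Hopkins~\cite{Hopkins}.\footnote{An unpublished case-by-case proof of the conjecture at all heights is reported in~\cite{Rush}.}

This article gives a simpler proof of Rush's theorem, for the same bases and with the same scalar. The main observation is that the scalar records an average. Each simple reflection in $c$ contributes zero, one, or two minus signs to the image of a basis vector, and along every orbit the mean number of minus signs per application of $c$ is $2|P|/h$. An elementary quadratic identity proves this and supplies the rescaled basis.

\subsection{Quiver bases}\label{subsec:bases}

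We recall the construction of~\cite{Rush}. Let $\{u_\mu\}$ be the standard weight basis of $V^\lambda$, and regard $V^{2\lambda}$ as the submodule of $\Sym^2V^\lambda$ generated by $u_\lambda^2$. An element $\pi\in\RPP_2(P)$ amounts to a pair $\mu\geq\nu$ of weights of $V^\lambda$, and we write $\pi=[\mu,\nu]$; see Section~\ref{sec:heaps}.

Given an orientation $Q$ of the Dynkin diagram, decompose the generic representation of $Q$ of dimension vector $\mu-\nu$ into indecomposables. Their dimension vectors form a set $R_Q(\mu-\nu)$ of orthogonal positive roots. Pick nonzero root vectors $F_\beta\in\mathfrak g_{-\beta}$, and let $v^Q_\pi$ be the multiple of
\begin{equation}\label{eq:vector}
 \Bigl(\prod_{\beta\in R_Q(\mu-\nu)}F_\beta\Bigr)u_\mu^2
\end{equation}
in which $u_\mu u_\nu$ has coefficient $1$. These vectors make up the \emph{quiver basis} $\mathcal B^Q$. We prove in Section~\ref{sec:frames} that they are well defined and form a basis of $V^{2\lambda}$.

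\subsection{Compatibility with Coxeter-motion}

To a vertex $i$ are attached a simple root $\alpha_i$, a reflection $s_i$, a Tits generator $n_i=\exp(e_i)\exp(-f_i)\exp(e_i)$, and a label toggle $\tau_i$ of $\RPP_2(P)$. If $i$ is a source or sink of $Q$, then $Q^i$ denotes $Q$ with the arrows at $i$ reversed. For $\pi=[\mu,\nu]$, let $\kappa_i(\pi)\in\{0,1,2\}$ count how many of $(\mu,\alpha_i)$ and $(\nu,\alpha_i)$ equal $1$.

\begin{theorem}[Local lifting; {\cite[Theorem~1.1]{Rush}}]\label{thm:local}
If $i$ is a source or sink of $Q$, then
\[
 n_iv^Q_\pi=(-1)^{\kappa_i(\pi)}v^{Q^i}_{\tau_i\pi}\qquad(\pi\in\RPP_2(P)).
\]
\end{theorem}

List the vertices as $i_1,\ldots,i_r$ so that every arrow of $Q$ points forward, and set
\[
 c_Q:=s_{i_r}\cdots s_{i_1},\qquad
 \dot c_Q:=n_{i_r}\cdots n_{i_1},\qquad
 \gamma_Q:=\tau_{i_r}\cdots\tau_{i_1}.
\]
Factors at nonadjacent vertices commute, so the choice of list is immaterial, and every Coxeter element is some $c_Q$. We call it a \emph{sweep} to reverse the arrows at $i_1,\ldots,i_r$ in turn. Each vertex is a source when its turn comes, and the sweep ends at $Q$.

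Write $\ee(x):=\exp(2\pi\sqrt{-1}\,x)$ and $\zeta:=\ee(1/h)$. The main theorem is the following.

\begin{theorem}[Coxeter lifting; {\cite[Theorem~1.2]{Rush}}]\label{thm:main}
Let $Q$ be any orientation. Then $\dot c_Qv^Q_\pi=\pm v^Q_{\gamma_Q\pi}$ for all $\pi\in\RPP_2(P)$. Moreover, the basis vectors $v^Q_\pi$ have nonzero multiples $\widehat v^Q_\pi$ satisfying
\begin{equation}\label{eq:main}
 \zeta^{|P|}\,\dot c_Q\,\widehat v^Q_\pi=\widehat v^Q_{\gamma_Q\pi}\qquad(\pi\in\RPP_2(P)).
\end{equation}
\end{theorem}

Let $|\pi|$ denote the sum of the entries of $\pi$.

\begin{corollary}[{\cite[Corollary~1.3]{Rush}}]\label{cor:csp}
Let $\gamma$ be a Coxeter-motion or piecewise-linear rowmotion on $\RPP_2(P)$. Then $\gamma$ has order $h$, and for each $d\in\Z$ the number of fixed points of $\gamma^d$ is $\sum_\pi\zeta^{d|\pi|}$.
\end{corollary}

\subsection{Comparison with earlier work}

The only previous proof we know of Theorem~\ref{thm:main} is that of~\cite{Rush}. Ours is simpler in two respects.

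The first concerns~\eqref{eq:main}. In~\cite[Section~5]{Rush}, the module $V^\lambda$ is rebuilt from a sign cocycle attached to $Q$, which requires checking the commutation relations of $\mathfrak g$. The quiver vectors are then expanded in the new model, the action of $\dot c_Q$ is computed from a matrix identity for the Euler form, and a linear system is solved for phases. Finally, all the monomials of each vector are followed through a sweep. We need none of these steps. We add up the exponents $\kappa_i$ in Theorem~\ref{thm:local}, and Lemma~\ref{lem:count} makes the sum telescope.

The second concerns the passage from $Q$ to $Q^i$, which in~\cite{Rush} rests on the reflection functors of Bernstein, Gel'fand, and Ponomarev~\cite{BGP}. We use only the invariance of the Euler form, together with the fact that this form determines $R_Q(\mu-\nu)$. That fact appears in~\cite[Proposition~4.4]{Rush}, downstream of the functors and of an algorithm. We prove it directly, keeping only the positivity argument by which the algorithm terminates. Representations of quivers then serve only to produce the sets $R_Q(\mu-\nu)$.

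Several short arguments are taken from~\cite{Rush}: the inequality in Proposition~\ref{prop:frame}, the triangularity in Proposition~\ref{prop:basis}, the conjugation of root vectors in Section~\ref{sec:local}, and the deduction of Corollary~\ref{cor:csp}. Lemma~\ref{lem:toggle} is~\cite[Lemma~2.1]{Rush}, which we derive from the piecewise linearity of the toggles of Einstein and Propp~\cite{EP}.

Our sign count is a relative of the homomesy of antichain cardinality. This was proved for rectangles by Propp and Roby~\cite{PR}, for minuscule posets by Rush and Wang~\cite{RW}, and at the piecewise-linear and birational levels by Hopkins~\cite{Hopkins}. The quadratic functions $(\mu,\alpha_i)(\mu,\omega_i)$ that we use come from Rush's treatment of height one in~\cite[Section~3]{RushCDE}. What is new is their use to normalize the action on $V^{2\lambda}$. No homomesy theorem is assumed.

Section~\ref{sec:heaps} collects the standard facts we quote and describes the toggles. Sections~\ref{sec:frames} and~\ref{sec:local} treat the bases and Theorem~\ref{thm:local}. Section~\ref{sec:signs} proves Theorem~\ref{thm:main}, and Section~\ref{sec:csp} derives the corollary.

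\section{Minuscule heaps and label toggles}\label{sec:heaps}

Let $W$ be the Weyl group, $I$ the vertex set of the Dynkin diagram, and $\rho$ the half-sum of the positive roots. Roots have squared length $2$. We write $x_i=(x,\omega_i)$ for the coefficient of $\alpha_i$ in a vector $x$, and $x\geq y$ when $x-y$ is a nonnegative integer combination of simple roots. Adjacency of vertices is denoted by $j\sim i$.

\subsection{The representation}

The weights of $V^\lambda$ form the orbit $W\lambda$. They have multiplicity one and pair with every root to $0$ or $\pm1$. In the standard basis~\cite{Geck}, the Chevalley generators satisfy $f_iu_\mu=u_{\mu-\alpha_i}$ and $e_iu_{\mu-\alpha_i}=u_\mu$ when $(\mu,\alpha_i)=1$, and their other matrix entries vanish. Hence
\begin{equation}\label{eq:tits}
 n_iu_\mu=\begin{cases}-u_{s_i\mu}&\text{if }(\mu,\alpha_i)=1,\\ \phantom{-}u_{s_i\mu}&\text{otherwise.}\end{cases}
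\end{equation}
In particular $n_iu_\mu^2=u_{s_i\mu}^2$, so all the squares $u_\mu^2$ lie in $V^{2\lambda}$.

\subsection{The heap}

By Proctor~\cite{Proctor} and Stembridge~\cite{Stembridge}, there is a labeling $\ell:P\to I$ such that
\[
 \wt(A):=\lambda-\sum_{p\in A}\alpha_{\ell(p)}
\]
is a bijection from the order ideals of $P$ to $W\lambda$, with $A\subseteq B$ if and only if $\wt(A)\geq\wt(B)$. The elements of each label form a chain, and the two ends of a cover have adjacent labels.

Let $\pi_\mu\in\RPP_1(P)$ be the indicator function of the complement of the ideal of weight $\mu$. Every $\pi\in\RPP_2(P)$ is uniquely of the form
\[
 [\mu,\nu]:=\pi_\mu+\pi_\nu\qquad(\mu\geq\nu),
\]
namely with $\pi_\mu=\mathbf 1_{\pi\geq1}$ and $\pi_\nu=\mathbf 1_{\pi\geq2}$. Seshadri's standard monomial theory~\cite{Seshadri} gives $\dim V^{2\lambda}=\#\RPP_2(P)$.

The ideal of weight $\mu$ has $(\lambda-\mu,\rho)$ elements, and $P$ itself has the lowest weight. Therefore $|P|=2(\lambda,\rho)$, and
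\begin{equation}\label{eq:size}
 |\pi|=|P|+(\mu+\nu,\rho)\qquad(\pi=[\mu,\nu]).
\end{equation}
Since $(\lambda,\alpha)\in\{0,1\}$ for $\alpha>0$, the standard identity $\sum_{\alpha>0}(x,\alpha)^2=h(x,x)$ also gives
\begin{equation}\label{eq:norm}
 |P|=\sum_{\alpha>0}(\lambda,\alpha)=h(\lambda,\lambda).
\end{equation}

\subsection{Toggles}

The involution $\tau_i$ of $\RPP_m(P)$ replaces the entry at each element $p$ of label $i$ by
\begin{equation}\label{eq:toggle}
 \max_{q\lessdot p}\pi(q)+\min_{q\gtrdot p}\pi(q)-\pi(p),
\end{equation}
where an empty maximum is $0$ and an empty minimum is $m$. For $m=1$, Rush and Shi~\cite[Theorem~6.3]{RS} proved that $\tau_i\pi_\mu=\pi_{s_i\mu}$.

\begin{lemma}\label{lem:toggle}
Let $\pi=[\mu,\nu]$ and $\delta:=\mu-\nu$.
\begin{enumerate}
\item If $s_i\delta\geq0$, then $\tau_i\pi=[s_i\mu,s_i\nu]$.
\item Otherwise $(\mu,\alpha_i)=1$, $(\nu,\alpha_i)=-1$, $\delta_i=1$, and $\tau_i\pi=\pi$.
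\end{enumerate}
\end{lemma}

\begin{proof}
Both $\pi_\mu$ and $\pi_\nu$ are weakly increasing functions of $\pi$, so on any subset of $P$ they attain their maxima and minima wherever $\pi$ does. Thus~\eqref{eq:toggle} is additive on $\pi_\mu+\pi_\nu$, and
\[
 \tau_i\pi=\pi_{s_i\mu}+\pi_{s_i\nu}.
\]
This gives (i). In case (ii) we have $\delta_i<(\delta,\alpha_i)\leq\min(2,2\delta_i)$, which forces $\delta_i=1$ and $(\mu,\alpha_i)=1=-(\nu,\alpha_i)$. Then the ideal of $\nu$ contains exactly one more element of the chain of label $i$ than the ideal of $\mu$. The reflection $s_i$ adds this element to the smaller ideal and removes it from the larger, so the sum of the two indicator functions is unchanged.
\end{proof}

\section{Frames and quiver bases}\label{sec:frames}

\subsection{Frames}

The Euler form of $Q$ is
\[
 E_Q(x,y):=\sum_ix_iy_i-\sum_{i\to j}x_iy_j.
\]
It satisfies $E_Q(x,y)+E_Q(y,x)=(x,y)$, so $E_Q(\beta,\beta)=1$ for every root $\beta$. A \emph{$Q$-frame} is a set of positive roots such that $E_Q(\beta,\gamma)=0$ for all distinct members $\beta,\gamma$. The members of a frame are pairwise orthogonal.

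\begin{lemma}\label{lem:frame}
Let $i$ be a source or sink of $Q$, and let $R$ be a $Q$-frame with sum $\delta$.
\begin{enumerate}
\item If $\alpha_i\notin R$, then $s_iR$ is a $Q^i$-frame, and $s_i\delta\geq0$.
\item If $\alpha_i\in R$, then $R$ is a $Q^i$-frame, and $s_i\delta\not\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing every arrow transposes the Euler form and does not change the frames, so we may take $i$ to be a source. The terms of $E_Q(x,y)$ that involve $i$ add up to $-x_i(s_iy)_i$, and those of $E_{Q^i}(x,y)$ add up to $-(s_ix)_iy_i$. Hence
\[
 E_{Q^i}(s_ix,s_iy)=E_Q(x,y).
\]
As $s_i$ permutes the positive roots other than $\alpha_i$, this proves (i). In case (ii), $s_i$ negates $\alpha_i$ and fixes the rest of $R$, so $R$ is a $Q^i$-frame. Also $\delta_i=E_Q(\delta,\alpha_i)=1$ and $(\delta,\alpha_i)=2$, so $(s_i\delta)_i=-1$.
\end{proof}

We use three textbook facts about a Dynkin quiver~\cite{Gabriel,Brion}. Its indecomposable representations have positive roots as dimension vectors. The generic representation $M$ of a given dimension vector, meaning the one with open orbit, has $\Ext^1(M,M)=0$. Finally, $E_Q(\dim M,\dim N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ for all $M$ and $N$.

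\begin{proposition}\label{prop:frame}
For weights $\mu\geq\nu$ of $V^\lambda$, the generic representation of dimension vector $\mu-\nu$ has no repeated summand, and $R_Q(\mu-\nu)$ is the only $Q$-frame with sum $\mu-\nu$. Each of its members $\beta$ has $(\mu,\beta)=1$.
\end{proposition}

\begin{proof}
Let $\beta_1,\ldots,\beta_k$ be the dimension vectors of the indecomposable summands, with repetition. There are no extensions between summands, so $E_Q(\beta_a,\beta_b)\geq0$ for all $a,b$. On the other hand,
\[
 2\geq(\mu-\nu,\beta_a)=2+\sum_{b\ne a}\bigl(E_Q(\beta_a,\beta_b)+E_Q(\beta_b,\beta_a)\bigr).
\]
Every term of the sum therefore vanishes, and $(\mu,\beta_a)=1$. In particular, the $\beta_a$ are distinct and form a frame.

Suppose that two different $Q$-frames have equal sums. Discarding their common members leaves disjoint nonempty frames with a common sum $\delta$. At a source $i$, Lemma~\ref{lem:frame} shows that $\delta$ decides whether a frame contains $\alpha_i$. By disjointness, neither does, so $s_i$ carries the two frames to disjoint nonempty $Q^i$-frames with a common sum. Repeating this along successive sweeps, we find that every $c_Q^k\delta$ with $k\geq0$ is a nonempty sum of positive roots. But $\sum_{k=0}^{h-1}c_Q^k\delta=0$, because a Coxeter element fixes no nonzero vector. This is a contradiction.
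\end{proof}

\subsection{The basis}

\begin{proposition}\label{prop:basis}
The vectors $v^Q_\pi$ are well defined and form a basis of $V^{2\lambda}$. The weight of $v^Q_{[\mu,\nu]}$ is $\mu+\nu$.
\end{proposition}

\begin{proof}
Let $R:=R_Q(\mu-\nu)$. Orthogonal roots have no root as their sum or difference, so the $\mathfrak{sl}_2$ subalgebras of the members of $R$ commute. For $S\subseteq R$, put $F_S:=\prod_{\beta\in S}F_\beta$. Each factor $F_\beta$ of $F_Su_\mu$ acts on a weight that pairs to $1$ with $\beta$, so $F_Su_\mu$ is a nonzero vector of weight $\mu-\sum_{\beta\in S}\beta$. By the Leibniz rule, the vector~\eqref{eq:vector} equals $\sum_{S\subseteq R}(F_Su_\mu)(F_{R\setminus S}u_\mu)$. It can therefore be normalized, and
\[
 v^Q_{[\mu,\nu]}\in u_\mu u_\nu+\operatorname{span}\{u_\eta u_\theta:\eta<\mu,\ \theta<\mu\}.
\]
Among the vectors in a nontrivial linear relation, choose one with $\mu$ maximal. Its monomial $u_\mu u_\nu$ occurs in none of the others, which is impossible. So the vectors are independent, and there are $\dim V^{2\lambda}$ of them.
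\end{proof}

\section{Lifting one reflection}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\pi=[\mu,\nu]$ and $R:=R_Q(\mu-\nu)$. The two cases of Lemma~\ref{lem:frame} match those of Lemma~\ref{lem:toggle}, and in each case Proposition~\ref{prop:frame} identifies the $Q^i$-frame that defines $v^{Q^i}_{\tau_i\pi}$.

If $\alpha_i\notin R$, then $\tau_i\pi=[s_i\mu,s_i\nu]$, and its frame is $s_iR$. Since $n_i$ sends $u_\mu^2$ to $u_{s_i\mu}^2$ and conjugates $\mathfrak g_{-\beta}$ to $\mathfrak g_{-s_i\beta}$, the vector $n_iv^Q_\pi$ is a multiple of $v^{Q^i}_{\tau_i\pi}$. By~\eqref{eq:tits}, its coefficient at $u_{s_i\mu}u_{s_i\nu}$ is $(-1)^{\kappa_i(\pi)}$.

If $\alpha_i\in R$, then $\tau_i\pi=\pi$, the frame is still $R$, and $\kappa_i(\pi)=1$. So we must show that $n_i$ negates~\eqref{eq:vector}. It negates $f_iu_\mu^2=2u_\mu u_{s_i\mu}$ by~\eqref{eq:tits}, and it commutes with $F_\beta$ for the remaining $\beta\in R$.
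\end{proof}

\section{The sign of a Coxeter sweep}\label{sec:signs}

Applying Theorem~\ref{thm:local} along a sweep gives the first assertion of Theorem~\ref{thm:main}, with sign $(-1)^K$, where $K$ is the sum of the exponents $\kappa_i$ met on the way. We now compute the integer $K$.

\subsection{A quadratic identity}

For $\pi=[\mu,\nu]$, define
\[
 \phi_i(\pi):=(\mu,\alpha_i)\,\mu_i+(\nu,\alpha_i)\,\nu_i.
\]
By~\eqref{eq:norm},
\begin{equation}\label{eq:total}
 \sum_{i\in I}\phi_i(\pi)=(\mu,\mu)+(\nu,\nu)=2|P|/h.
\end{equation}

\begin{lemma}\label{lem:count}
For all $i\in I$ and $\pi\in\RPP_2(P)$,
\[
 2\kappa_i(\pi)=\phi_i(\pi)+\phi_i(\tau_i\pi)+|\pi|-|\tau_i\pi|.
\]
\end{lemma}

\begin{proof}
Put $a:=(\mu,\alpha_i)$ and $b:=(\nu,\alpha_i)$. These lie in $\{0,\pm1\}$, so $2\kappa_i(\pi)=a^2+b^2+a+b$. In both cases of Lemma~\ref{lem:toggle}, equation~\eqref{eq:size} gives $|\pi|-|\tau_i\pi|=a+b$. In case (i),
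\[
 \phi_i(\pi)+\phi_i(\tau_i\pi)=a\mu_i+b\nu_i-a(\mu_i-a)-b(\nu_i-b)=a^2+b^2.
\]
In case (ii), the same sum is $2(\mu_i-\nu_i)=2=a^2+b^2$.
\end{proof}

\subsection{The rescaled basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only~\eqref{eq:main} remains. First let $Q$ be bipartite, with $I=I_+\sqcup I_-$ and all arrows pointing from $I_+$ to $I_-$. Write $\kappa_\pm$ and $\phi_\pm$ for the sums of the $\kappa_i$ and $\phi_i$ over $I_\pm$. The sweep passes through $I_+$, taking $\pi$ to some $\pi'$, and then through $I_-$, taking $\pi'$ to $\pi''=\gamma_Q\pi$.

If $i\ne j$ are nonadjacent, then $\tau_i$ leaves $\kappa_j$ and $\phi_j$ unchanged, by Lemma~\ref{lem:toggle}. Hence $K=\kappa_+(\pi)+\kappa_-(\pi')$, and summing Lemma~\ref{lem:count} over the sweep gives
\[
 2K=\phi_+(\pi)+\phi_+(\pi')+\phi_-(\pi')+\phi_-(\pi'')+|\pi|-|\pi''|.
\]
Set $\psi(\pi):=\phi_+(\pi)+|\pi|$. Applying~\eqref{eq:total} to $\pi'$ and $\pi''$, we obtain
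\begin{equation}\label{eq:K}
 K=\frac{2|P|}{h}+\frac{\psi(\pi)-\psi(\gamma_Q\pi)}{2}.
\end{equation}
Since $(-1)^K=\ee(-K/2)$, this says precisely that the vectors
\[
 \widehat v^Q_\pi:=\ee\bigl(\psi(\pi)/4\bigr)\,v^Q_\pi
\]
satisfy~\eqref{eq:main}.

Next, suppose that~\eqref{eq:main} holds for an orientation $Q$, and let $i$ be a source of $Q$. Moving $i$ from the front of a vertex list for $Q$ to the back gives a list for $Q^i$. Thus $\dot c_{Q^i}n_i=n_i\dot c_Q$ and $\gamma_{Q^i}\tau_i=\tau_i\gamma_Q$. By Theorem~\ref{thm:local}, the vectors $\widehat v^{Q^i}_{\tau_i\pi}:=n_i\widehat v^Q_\pi$ are a rescaling of $\mathcal B^{Q^i}$, and they satisfy~\eqref{eq:main} for $Q^i$.

Finally, reversals at sources connect all orientations of a tree~\cite{BGP}. Indeed, to turn around a single arrow $j\to j'$, delete that edge and sweep through the component containing $j$.
\end{proof}

The last term of~\eqref{eq:K} sums to zero over an orbit. So $K$ has mean $2|P|/h$ on every orbit, which accounts for the scalar $\zeta^{|P|}$.

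\begin{example}
Take $\lambda=\omega_2$ in type $A_3$ and $Q:1\leftarrow2\to3$, so that $|P|=h=4$. Coxeter-motion exchanges $\pi=[\lambda,-\lambda]$ and $\pi^*=[\lambda-\alpha_2,\alpha_2-\lambda]$. The sweeps starting from $\pi$ and $\pi^*$ have $K=3$ and $K=1$, in agreement with~\eqref{eq:K}, since $\psi(\pi)=6$ and $\psi(\pi^*)=4$. The rescaled vectors are $-v^Q_\pi$ and $v^Q_{\pi^*}$. Up to a common sign, these are the vectors found by hand in~\cite[Example~7.3]{Rush}.
\end{example}

\section{Cyclic sieving}\label{sec:csp}

\begin{proof}[Proof of Corollary~\ref{cor:csp}]
Rowmotion is conjugate to every Coxeter-motion, by tropicalizing~\cite[Theorem~15]{Okada}, so we may take $\gamma=\gamma_Q$. Identify $\rho$ with an element of the Cartan subalgebra. By a theorem of Kostant (see~\cite[Proposition~1]{Prasad}), $\dot c_Q$ is conjugate to $\exp(2\pi\sqrt{-1}\,\rho/h)$ in the adjoint group. The same holds in the simply connected group. Indeed, $1-c_Q$ is invertible, so every central multiple of $\dot c_Q$ is conjugate to $\dot c_Q$ under the maximal torus.

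By Proposition~\ref{prop:basis} and~\eqref{eq:size}, the eigenvalues of $\zeta^{|P|}\dot c_Q$ on $V^{2\lambda}$ are therefore the numbers $\zeta^{|\pi|}$ for $\pi\in\RPP_2(P)$. By~\eqref{eq:main}, this operator is given by the permutation matrix of $\gamma_Q$, and the traces of its powers count fixed points. Its eigenvalues are $h$th roots of unity and include $\zeta$, since some $\pi$ has $|\pi|=1$. Hence its order is $h$.
\end{proof}

\end{document}
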